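# Gaussians maximize the Wigner integral over every ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the integral of the Wigner function over an arbitrary ellipsoid in $\mathbb R^{2d}$ is maximized by a Gaussian, unique up to a phase, and we compute the maximum. This extends the Lieb–Ostrover theorem for balls and proves Lerner's conjectures on anisotropic ellipsoids and paraboloids, with sharp constants. We then determine, in every dimension, which convex domains bounded by a quadric satisfy Flandrin's inequality. The proof combines the Laguerre product formula of Lasser and Troppmann for Hagedorn wavepackets with a maximum principle on the cone of positive definite Hermitian matrices.

## 1. Introduction

For $f,g\in L^2(\mathbb R^d)$ and $X=(x,\xi)\in\mathbb R^{2d}$, let

$$W(f,g)(X)=(2\pi)^{-d}\int_{\mathbb R^d}\overline{f(x+y/2)}\,g(x-y/2)\,e^{iy\cdot\xi}\,dy,\qquad Wf=W(f,f).$$

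For a measurable set $C\subset\mathbb R^{2d}$, let $A_C$ be the Weyl quantization of its indicator function. That is,

$$\langle f,A_Cg\rangle=\int_C W(f,g)\,dX,\qquad f,g\in\mathcal S(\mathbb R^d).$$

If $C$ has finite measure, then $A_C$ is a self-adjoint Hilbert–Schmidt operator and this formula holds on all of $L^2$. An affine symplectic transformation of $C$ replaces $A_C$ by a unitarily equivalent operator.

The Wigner function has total integral $\|f\|^2$ but takes both signs. We say that $C$ satisfies *Flandrin's inequality* if

$$\int_C Wf\,dX\le\|f\|^2\qquad\text{for all }f\in\mathcal S(\mathbb R^d).\tag{F}$$

### Previous results

Flandrin [4] conjectured (F) for all convex sets. He proved that for a disc in $\mathbb R^2$ the integral is maximized by a Gaussian. Lieb and Ostrover [9] extended this to Euclidean balls in $\mathbb R^{2d}$ and their affine symplectic images.

The general conjecture is false. It fails for the quarter-plane and for large squares; see Wood and Bracken [14], Delourme, Duyckaerts and Lerner [2], and Lerner [8]. Lerner's memoir [8] treats the planar conics in detail and proves (F) for the convex side of a parabola.

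For $d\ge2$, most ellipsoids are not symplectic images of balls. The Lieb–Ostrover proof uses rotations to move all the excitation of a Hermite function into one coordinate, and a general ellipsoid lacks this symmetry. Lerner conjectured that (F) nevertheless holds for every ellipsoid [8, Conjecture 8.1.1]. He made a companion conjecture for anisotropic paraboloids [8, Chapter 4 and §8.1].

To my knowledge both conjectures have remained open. Recent advances concern the isotropic case. Liu and Qiao [10] proved a refined tail inequality for discs. Nicola [12] used the Lieb–Ostrover theorem to solve the concentration problem for the ambiguity function on centered balls.

### New results

By Williamson's theorem, every ellipsoid can be written as

$$E=\Big\{X:\ \sum_{j=1}^d\frac{|z_j|^2}{a_j}<1\Big\},\qquad \begin{pmatrix}\operatorname{Re}z\\ \operatorname{Im}z\end{pmatrix}=S^{-1}(X-X_0),\tag{1}$$

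with $S$ symplectic and $0<a_1\le\dots\le a_d$. Let $\varphi_E$ be a normalized Gaussian with Wigner function $\pi^{-d}e^{-|z|^2}$. Put

$$\Sigma_a=\Big\{\tau\in[0,\infty)^d:\ \sum_j\tau_j/a_j<1\Big\},\qquad \Lambda(a)=\int_{\Sigma_a}e^{-\tau_1-\dots-\tau_d}\,d\tau .$$

When the $a_j$ are distinct, $\Lambda(a)=1-\sum_je^{-a_j}\prod_{i\ne j}\frac{a_i}{a_i-a_j}$.

**Theorem 1.** *For every $d\ge1$, every ellipsoid $E\subset\mathbb R^{2d}$, and all $f,g\in L^2(\mathbb R^d)$,*

$$\Big|\int_EW(f,g)\,dX\Big|\le\Lambda(a)\,\|f\|\,\|g\|.$$

*For nonzero $f,g$, equality holds if and only if both are multiples of $\varphi_E$. In particular,*

$$\max_{\|f\|=1}\int_EWf\,dX=\|A_E\|=\Lambda(a)\le1-e^{-a_1}<1.$$

The number $\pi a_1$ is the symplectic capacity of $E$. Thus an ellipsoid carrying Wigner mass at least $1-\varepsilon$ has capacity at least $\pi\log(1/\varepsilon)$, in any dimension.

A *convex quadric domain* is a convex connected component $C\neq\mathbb R^{2d}$ of a nonempty set $\{q<0\}$, where $q$ is a real polynomial of degree at most two. Let $Q$ be the homogeneous quadratic part of $q$. Its *Hamilton matrix* $F$ is defined by $FX=(\partial_\xi Q(X),-\partial_xQ(X))$.

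**Theorem 2.** *For a convex quadric domain $C\subset\mathbb R^{2d}$, the following are equivalent.*

1. *$C$ satisfies Flandrin's inequality.*
2. *$A_C$ is bounded on $L^2$ and $\|A_C\|\le1$.*
3. *$F$ has no nonzero real eigenvalue.*

*These conditions hold whenever $Q\ge0$. In particular, they hold for the convex side of every elliptic paraboloid, and there the constant $1$ in* (F) *is sharp.*

Lasser and Troppmann [7] showed that the Wigner functions of Hagedorn wavepackets factor into Laguerre functions of the coordinates $z_j$. This diagonalizes $A_E$ and reduces Theorem 1 to an inequality for integrals of products of Laguerre polynomials. Lerner [8, Chapter 3] also reformulates his conjecture in terms of Laguerre polynomials. The new ingredient that proves the inequality is the following.

For $b\in\mathbb C^n$, define the symmetric entire function

$$u_n(b)=\frac1{2\pi i}\oint e^{s}\prod_{j=1}^n\frac{b_j-s}{b_j+s}\,\frac{ds}{s},\qquad u_0=1,\tag{2}$$

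where the contour is a positively oriented circle enclosing all poles.

**Theorem 3.** *If $n\ge1$ and $b_1,\dots,b_n>0$, then $-1<u_n(b)<1$.*

On the diagonal,

$$u_n(t,\dots,t)=1-2e^{-t}\sum_{k<n}(-1)^kL_k(2t).$$

So Theorem 3 is a multivariable extension of Feldheim's inequality $\sum_{k<n}(-1)^kL_k\ge0$ on $[0,\infty)$ [3], which underlies the case of the disc. Our proof does not use that inequality.

## 2. Proof of Theorem 3

We regard $b_1,\dots,b_n$ as the eigenvalues of a matrix. Let $\mathcal H_n$ be the real Euclidean space of $n\times n$ Hermitian matrices, with inner product $\operatorname{tr}(YY')$. Write $\Delta$ for its Laplacian and $\partial_Y$ for the derivative in the direction $Y$. Define

$$\Phi(H,s)=\frac{\det(H-s)}{\det(H+s)},\qquad U(H)=\frac1{2\pi i}\oint_{|s|=R}e^s\,\Phi(H,s)\,\frac{ds}s\quad(R>\|H\|).$$

The function $U$ is smooth and real-valued on $\mathcal H_n$. If $H$ has eigenvalues $b_1,\dots,b_n$, then $U(H)=u_n(b)$.

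**Lemma 4.** *With $I$ the identity matrix, $\Delta U+\partial_IU=0$ on $\mathcal H_n$.*

*Proof.* An orthonormal basis $(Y_\alpha)$ of $\mathcal H_n$ satisfies $\sum_\alpha(Y_\alpha)_{ij}(Y_\alpha)_{kl}=\delta_{il}\delta_{jk}$. Hence, for every complex matrix $M$,

$$\sum_\alpha\big(\operatorname{tr}MY_\alpha\big)^2=\operatorname{tr}(M^2),\qquad \sum_\alpha\operatorname{tr}(MY_\alpha MY_\alpha)=(\operatorname{tr}M)^2.\tag{3}$$

For $|s|>\|H\|$, put $G_\pm=(H\pm s)^{-1}$ and $K=(H^2-s^2)^{-1}$. Then

$$G_--G_+=2sK,\qquad\partial_sK=2sK^2,\qquad\partial_s\Phi=-\Phi\operatorname{tr}(G_-+G_+).$$

Differentiating the determinants gives

$$\partial_Y\Phi=\Phi\operatorname{tr}\big((G_--G_+)Y\big),$$

$$\partial_Y^2\Phi=\Phi\Big[\big(\operatorname{tr}((G_--G_+)Y)\big)^2-\operatorname{tr}(G_-YG_-Y)+\operatorname{tr}(G_+YG_+Y)\Big].$$

In particular, $\partial_I\Phi=2s\,\Phi\operatorname{tr}K$. By (3),

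$$\begin{aligned}\Delta\Phi&=\Phi\big[4s^2\operatorname{tr}(K^2)-(\operatorname{tr}G_-)^2+(\operatorname{tr}G_+)^2\big]\\&=2s\,\Phi\big[2s\operatorname{tr}(K^2)-\operatorname{tr}K\cdot\operatorname{tr}(G_-+G_+)\big]\\&=2s\,\partial_s(\Phi\operatorname{tr}K).\end{aligned}$$

Therefore

$$(\Delta+\partial_I)\frac{e^s\Phi}{s}=2\,\partial_s\big(e^s\,\Phi\operatorname{tr}K\big).$$

The right side integrates to zero around the circle. ∎

Next we identify the boundary values. Directly from (2),

$$u_n(b_1,\dots,b_{n-1},0)=-u_{n-1}(b_1,\dots,b_{n-1}).\tag{4}$$

**Lemma 5.** *Let $0\le r<n$. Suppose that, along a sequence of points $b\in(0,\infty)^n$, we have $b_j\to\beta_j\in[0,\infty)$ for $j\le r$ and $b_j\to\infty$ for $j>r$. Then $u_n(b)\to u_r(\beta_1,\dots,\beta_r)$.*

*Proof.* Fix $R>0$ larger than every $\beta_j$. Let $\Omega$ be the union of the closed axis-parallel squares of side $2$ centered at the points $-b_j$, $j>r$. Far enough along the sequence, the contour in (2) can be replaced by $\{|s|=R\}\cup\partial\Omega$.

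On $|s|=R$, the factors with $j>r$ tend uniformly to $1$. This part of the integral therefore tends to $u_r(\beta)$.

On $\partial\Omega$, we eventually have $|s+b_j|\ge1$ for every $j$, together with $\operatorname{Re}s<0$ and $|\operatorname{Im}s|\le1$. Hence

$$\Big|\frac{b_j-s}{b_j+s}\Big|=\Big|1-\frac{2s}{b_j+s}\Big|\le1+2|s|,\qquad|e^s|\le e^{1-|s|}.$$

The length of $\partial\Omega$ is at most $8n$, and its distance from the origin tends to infinity. Its contribution tends to zero. ∎

*Proof of Theorem 3.* By Lemma 5, $u_n\to1$ when all coordinates tend to infinity. Also, $u_n\to u_1(0)=-1$ when $b_1\to0$ and the other coordinates tend to infinity. So $U$ is not constant on the connected open cone of positive definite matrices.

Hopf's strong maximum principle [5, Theorem 3.5] says that a nonconstant solution of $\Delta U+\partial_IU=0$ on a connected open set attains neither its supremum nor its infimum there. By Lemma 4, it follows that $|u_n|$ does not attain its supremum on $(0,\infty)^n$.

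It remains to show that this supremum is at most $1$. We argue by induction, starting from $u_0=1$. Assume $|u_r|\le1$ on $[0,\infty)^r$ for all $r<n$. Take a sequence along which $|u_n|$ tends to its supremum, finite or not, and pass to a subsequence converging in $[0,\infty]^n$.

The limit is not in $(0,\infty)^n$, because the supremum is not attained. If the limit has an infinite coordinate, apply Lemma 5. Otherwise it has a zero coordinate, and we apply (4). In both cases the induction hypothesis bounds the supremum by $1$. By continuity, the bound extends to $[0,\infty)^n$, which completes the induction. ∎

## 3. Ellipsoids: proof of Theorem 1

Write $E$ as in (1). Let $D_j$ be the Weyl quantization of $z_j/\sqrt2$. These are Hagedorn's lowering operators, and their joint kernel is spanned by $\varphi_0=\varphi_E$. The Hagedorn wavepackets

$$\varphi_k=(k!)^{-1/2}(D^*)^k\varphi_0,\qquad k\in\mathbb N_0^d,$$

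form an orthonormal basis of $L^2(\mathbb R^d)$ [6].

By [7, Theorem 1],

$$W(\varphi_k,\varphi_l)=\prod_{j=1}^dw_{k_jl_j}(z_j),\qquad w_{mm}(\zeta)=\frac{(-1)^m}{\pi}e^{-|\zeta|^2}L_m(2|\zeta|^2).\tag{5}$$

Here $L_m$ is the Laguerre polynomial. For $m\ne m'$, the function $w_{mm'}(\zeta)$ is a radial function times $\zeta^{|m-m'|}$ or $\bar\zeta^{|m-m'|}$.

The map $X\mapsto z$ preserves volume, and $E$ is invariant under rotation of each $z_j$ separately. Thus $\int_EW(\varphi_k,\varphi_l)=0$ for $k\ne l$. Substituting $\tau_j=|z_j|^2$, we obtain $A_E\varphi_k=\lambda_k\varphi_k$, where

$$\lambda_k=\int_{\Sigma_a}\prod_{j=1}^d(-1)^{k_j}e^{-\tau_j}L_{k_j}(2\tau_j)\,d\tau,\qquad\lambda_0=\Lambda(a).\tag{6}$$

We claim that

$$|\lambda_k|<\lambda_0\qquad\text{for every }k\ne0.\tag{7}$$

For $t\ge0$ and $\alpha>0$, put $g_{m,\alpha}(t)=(-1)^m\alpha e^{-\alpha t}L_m(2\alpha t)$. The expansion $L_m(x)=\sum_i\binom mi(-x)^i/i!$ gives

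$$\int_0^\infty e^{-st}g_{m,\alpha}(t)\,dt=\frac{\alpha}{\alpha+s}\Big(\frac{\alpha-s}{\alpha+s}\Big)^m.$$

With convolution taken on $[0,\infty)$, define

$$\lambda_k(t)=\int_0^t(g_{k_1,a_1}*\dots*g_{k_d,a_d})(t')\,dt',\qquad\gamma=g_{0,a_1}*\dots*g_{0,a_d}.$$

Then $\lambda_k=\lambda_k(1)$, and $\gamma>0$ on $(0,\infty)$.

Let $n=k_1+\dots+k_d$, and let $b\in(0,\infty)^n$ list each $a_j$ exactly $k_j$ times. The Laplace transform of $\lambda_k(t)$ is

$$\Big(\frac1s\prod_{i=1}^n\frac{b_i-s}{b_i+s}\Big)\cdot\prod_{j=1}^d\frac{a_j}{a_j+s}.$$

The second factor is the Laplace transform of $\gamma$. The first is a rational function vanishing at infinity, so it is the Laplace transform of

$$y(t)=\frac1{2\pi i}\oint e^{ts}\prod_{i=1}^n\frac{b_i-s}{b_i+s}\,\frac{ds}s=u_n(tb).$$

Hence $\lambda_k(\cdot)=y*\gamma$, and in particular

$$\lambda_k=\int_0^1u_n(tb)\,\gamma(1-t)\,dt,\qquad\lambda_0=\int_0^1\gamma(1-t)\,dt.$$

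Theorem 3 now gives (7).

It follows that $\|A_Eg\|\le\lambda_0\|g\|$, with equality exactly when $g\in\mathbb C\varphi_E$. The Cauchy–Schwarz inequality gives the stated bound and its equality cases. Finally, $\Sigma_a\subset\{\tau_1<a_1\}$ gives $\Lambda(a)\le1-e^{-a_1}$. ∎

**Remark.** The proof also extends the tail inequality of Liu and Qiao [10] from discs to all ellipsoids. Let $E_t=\{\sum_j|z_j|^2/a_j<t\}$ and $\|f\|=1$. Then

$$t\longmapsto e^{a_1t}\Big(1-\int_{E_t}Wf\,dX\Big)\quad\text{is nondecreasing.}$$

Indeed, $\gamma=g_{0,a_1}*\nu$ for a probability measure $\nu$ on $[0,\infty)$. Therefore $\lambda_k'(t)+a_1\lambda_k(t)=a_1(y*\nu)(t)\le a_1$, so $e^{a_1t}(1-\lambda_k(t))$ is nondecreasing. Now average over $k$ with the weights $|\langle\varphi_k,f\rangle|^2$.

## 4. Convex quadrics: proof of Theorem 2

Clearly condition 2 implies condition 1. We prove that condition 3 implies condition 2, and that condition 1 fails when condition 3 fails.

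Let $\omega((x,\xi),(y,\eta))=x\cdot\eta-\xi\cdot y$. The symmetric bilinear form associated with $Q$ satisfies

$$2Q(X,Y)=\omega(FX,Y).\tag{8}$$

### Step 1. The case $Q\ge0$

Suppose $Fe=\mu e$ with $e$ and $\mu$ real. By (8), $Q(e)=0$. Since $Q\ge0$, this gives $Q(e,\cdot)=0$, and so $Fe=0$. Thus condition 3 holds.

For $\varepsilon>0$, the set $\{q+\varepsilon|X|^2<0\}$ is empty or an ellipsoid. These sets increase to the convex set $\{q<0\}$ as $\varepsilon\downarrow0$. For Schwartz $f,g$, the function $W(f,g)$ is integrable. Theorem 1 and dominated convergence give

$$\Big|\int_{\{q<0\}}W(f,g)\,dX\Big|\le\|f\|\,\|g\|\tag{9}$$

for every convex polynomial $q$ of degree at most two. This is condition 2.

The convex side of an elliptic paraboloid contains arbitrarily large balls. Testing with phase-space translates of a fixed Gaussian shows that the constant $1$ is sharp there.

### Step 2. The remaining domains

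Suppose $Q$ takes a negative value. In suitable affine coordinates,

$$q=p(w)-|v|^2,\qquad v\in\mathbb R^m,\quad m\ge1,$$

with $p$ convex of degree at most two.

If $m\ge2$, or if $p$ takes a negative value, then $\{q<0\}$ is connected and its convex hull is $\mathbb R^{2d}$. Our definition excludes this. So $m=1$ and $p\ge0$. After a translation, and possibly a change of sign of $v$,

$$q=Q+\sigma,\qquad Q=P(w)-v^2,\qquad C=\big\{v>\sqrt{P(w)+\sigma}\big\},$$

where $\sigma\ge0$ and $P$ is a nonnegative quadratic form.

Let $\Gamma=\{v>\sqrt{P(w)}\}$. Then $\{Q<0\}$ has the two components $\pm\Gamma$, and $C=\Gamma\cap\{q<0\}$. The flow $e^{tF}$ preserves $Q$, and hence by continuity it preserves $\Gamma$.

### Step 3. No nonzero real eigenvalue

Assume condition 3. Fix $X_*\in\Gamma$. Let $\mathcal K$ be the set of linear forms $\ell$ with $\ell\ge0$ on $\Gamma$ and $\ell(X_*)=1$. This set is nonempty and convex. Since $\Gamma$ is open, $\mathcal K$ is compact and its elements are strictly positive on $\Gamma$.

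Apply Brouwer's fixed point theorem to the map

$$\mathcal K\to\mathcal K,\qquad\ell\mapsto\frac{\ell\circ e^{tF}}{\ell(e^{tF}X_*)}.$$

We obtain $\ell\in\mathcal K$ and $c>0$ with $\ell\circ e^{tF}=c\,\ell$. If $t>0$ is small, the power series of the logarithm gives $\ell\circ F=t^{-1}(\log c)\,\ell$. Condition 3 forces $\ell\circ F=0$.

Choose linear symplectic coordinates $(x_1,\xi_1,X')$ with $x_1=\ell$. The identity $\ell\circ F=0$ says that $Q$ does not depend on $\xi_1$. Since $\pm x_1>0$ on $\pm\Gamma$, we have $Q\ge0$ on $\{x_1=0\}$. Thus $q(x_1,\cdot)$ is convex in $X'$ for each $x_1$, and

$$C=\{x_1>0,\ q(x_1,X')<0\}.$$

Integrating first in $\xi_1$, we get

$$\int_CW(f,g)\,dX=\int_0^\infty\int_{\{q(x_1,\cdot)<0\}}W\big(f(x_1,\cdot),g(x_1,\cdot)\big)(X')\,dX'\,dx_1.$$

Apply (9) in dimension $d-1$; for $d=1$ this step is trivial. The modulus of the integral is at most

$$\int_0^\infty\|f(x_1,\cdot)\|\,\|g(x_1,\cdot)\|\,dx_1\le\|f\|\,\|g\|.$$

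This proves condition 2.

### Step 4. A nonzero real eigenvalue: normal form

Suppose $F$ has a real eigenvalue $\mu\ne0$. The spectrum of a Hamilton matrix is symmetric about $0$, so there are real eigenvectors with $Fe_\pm=\pm\mu e_\pm$. Let $\Pi$ be their span. By (8),

$$2Q(e_\pm,Y)=\pm\mu\,\omega(e_\pm,Y).\tag{10}$$

In particular, $Q(e_\pm)=0$.

We claim that $\omega(e_+,e_-)\ne0$. Otherwise $Q$ vanishes on $\Pi$. A nonzero vector $e\in\Pi\cap\{v=0\}$ is then a null vector of the nonnegative form $P$. Hence $Q(e,\cdot)=0$ and $Fe=0$. This is impossible, because $F$ is invertible on $\Pi$.

So $\Pi$ is a symplectic plane. By (10), its symplectic complement is $Q$-orthogonal to it. The form $Q$ has only one negative square, so it is nonnegative on that complement. After rotating $\Pi$ by a multiple of $\pi/2$ if necessary, we obtain linear symplectic coordinates in which

$$C=\{x_1>0,\ x_1\xi_1>Z(X')\}.$$

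Here $Z$ is a nonnegative quadratic form plus a nonnegative constant.

### Step 5. Failure of (F) for this normal form

We use the Mellin decomposition applied to planar hyperbolic regions in [14] and [8, Chapter 5]. Define

$$\chi(\eta)=\pi^{1-d}\int_{\mathbb R^{2d-2}}e^{i\eta Z(X')}e^{-|X'|^2}\,dX',$$

with $\chi(\eta)=e^{i\eta Z}$ if $d=1$. This function is holomorphic and bounded in some strip $|\operatorname{Im}\eta|<\delta$. It satisfies $\chi(0)=1$, and $\chi(-\eta)=\overline{\chi(\eta)}$ for real $\eta$.

Let $\psi$ be the standard normalized Gaussian in $d-1$ variables. For $f\in C_c^\infty(\mathbb R\setminus\{0\})$, set $J(f)=\int_CW(f\otimes\psi)\,dX$. Fourier inversion gives

$$\int_c^\infty Wf(x,\xi)\,d\xi=\frac12|f(x)|^2+\frac i{2\pi}\,\mathrm{p.v.}\!\int e^{icy}\,\overline{f(x+y/2)}\,f(x-y/2)\,\frac{dy}y.$$

Take $c=Z(X')/x$. Integrate over $x>0$, and over $X'$ against $W\psi$. The integrations may be interchanged: after symmetrization in $y$, the integrand is compactly supported in $(x,y)$, and it is $O(1+Z)$ because $f$ vanishes near $0$. With $y_1=x+y/2$ and $y_2=x-y/2$, we find

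$$J(f)=\frac12\int_0^\infty|f|^2+\frac i{2\pi}\,\mathrm{p.v.}\!\iint_{y_1+y_2>0}\chi\Big(2\,\frac{y_1-y_2}{y_1+y_2}\Big)\frac{\overline{f(y_1)}f(y_2)}{y_1-y_2}\,dy_1\,dy_2.$$

Put $f_\pm(r)=e^{r/2}f(\pm e^r)$. The pair $(f_+,f_-)$ ranges over all of $C_c^\infty(\mathbb R)^2$, and $\|f\|^2=\|f_+\|^2+\|f_-\|^2$. Splitting the double integral according to the signs of $y_1$ and $y_2$ gives

$$J(f)=\langle f_+,k_0*f_+\rangle+2\operatorname{Re}\langle f_+,k_1*f_-\rangle,\tag{11}$$

where

$$k_0(r)=\frac12\delta_0+\frac i{4\pi}\,\mathrm{p.v.}\,\frac{\chi(2\tanh(r/2))}{\sinh(r/2)},\qquad k_1(r)=\frac i{4\pi}\,\mathbf 1_{r>0}\,\frac{\chi(2\coth(r/2))}{\cosh(r/2)}.$$

Write $\widehat k(\tau)=\int k(r)e^{-i\tau r}\,dr$. The function $\widehat k_0$ is real, because $k_0(-r)=\overline{k_0(r)}$.

Choose $\beta\in(0,\pi)$ with $2\tan(\beta/2)<\delta$. In the strip $|\operatorname{Im}r|\le\beta$ we have $|\operatorname{Im}\tanh(r/2)|\le\tan(\beta/2)$. Hence $\chi(2\tanh(r/2))/\sinh(r/2)$ is meromorphic there and decays exponentially. Its only pole is at $0$, with residue $2$. Moving the contour to $\operatorname{Im}r=-\beta$ and to $\operatorname{Im}r=\beta$ gives, respectively,

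$$\widehat k_0(\tau)=1+O(e^{-\beta\tau})\quad(\tau\ge0),\qquad\widehat k_0(\tau)=O(e^{\beta\tau})\quad(\tau\le0).\tag{12}$$

Thus $\widehat k_0$ is bounded. So is $\widehat k_1$, since $k_1\in L^1$.

Suppose that (F) holds. By (11), density and Plancherel's theorem,

$$\begin{pmatrix}1-\widehat k_0(\tau)&-\widehat k_1(\tau)\\[2pt]-\overline{\widehat k_1(\tau)}&1\end{pmatrix}\ge0\qquad\text{for almost every }\tau.$$

Taking determinants and using (12), we get $|\widehat k_1(\tau)|^2=O(e^{-\beta\tau})$ as $\tau\to+\infty$. Therefore

$$\int_{\mathbb R}\frac{\big|\log|\widehat k_1(\tau)|\big|}{1+\tau^2}\,d\tau=\infty.$$

By a theorem of Paley and Wiener [13, Theorem XII], this integral is finite for every nonzero $L^2$ function supported on a half-line. The function $k_1$ lies in $L^2$ and is supported on $[0,\infty)$. It is nonzero, because $\chi$ is real-analytic and $\chi(0)=1$. This contradiction shows that (F) fails, and completes the proof of Theorem 2. ∎

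## 5. Two further consequences

### Spectrograms and ambiguity functions

Let $T_Xg(y)=e^{i\xi\cdot(y-x/2)}g(y-x)$. Nicola [12] proved the next statement for balls with $f=g$, answering a question of Gröchenig and Neuhauser. We use his beam-splitter reduction, with Theorem 1 in place of the Lieb–Ostrover theorem.

**Corollary 6.** *Let $E$ be any ellipsoid centered at the origin, and let $\|f\|=\|g\|=1$. Then*

$$(2\pi)^{-d}\int_E|\langle T_Xg,f\rangle|^2\,dX\le\Lambda(a/2).$$

*Equality holds if and only if $f$ and $g$ are multiples of the same translate $T_Y\varphi_E$.*

*Proof.* Put

$$h(y,y')=f\Big(\frac{y'+y}{\sqrt2}\Big)\,g\Big(\frac{y'-y}{\sqrt2}\Big),$$

so that $\|h\|=1$. For Schwartz $f,g$, Moyal's identity and an orthogonal change of variables show that the left side equals

$$\iint\mathbf 1_E(Y_1-Y_2)\,Wf(Y_1)\,Wg(Y_2)\,dY_1\,dY_2=\big\langle h,(A_{E/\sqrt2}\otimes I)h\big\rangle.$$

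By continuity, it equals the last expression for all $f,g\in L^2$. The ellipsoid $E/\sqrt2$ has parameters $a/2$ and the same Gaussian as $E$. Theorem 1 gives the bound, with equality exactly when $h\in\varphi_E\otimes L^2$.

This last condition says that $(D_j\otimes I)h=0$ for all $j$. Each $D_j$ is linear in $y$ and $\nabla_y$, with no constant term. So the condition becomes

$$(D_jf)\otimes g=f\otimes(D_jg)$$

in the sense of distributions. Equivalently, $D_jf=c_jf$ and $D_jg=c_jg$ for some $c\in\mathbb C^d$. Since $T_Y^{-1}D_jT_Y=D_j+z_j(Y)/\sqrt2$, this joint eigenspace is spanned by $T_Y\varphi_E$, where $z(Y)=\sqrt2\,c$. ∎

### Müntz polynomials

For real exponents $\mu_0,\dots,\mu_n>-1/2$, the Müntz–Legendre polynomial [1] is

$$P_n(x)=\frac1{2\pi i}\oint\prod_{k<n}\frac{\zeta+\mu_k+1}{\zeta-\mu_k}\,\frac{x^\zeta\,d\zeta}{\zeta-\mu_n}.$$

Put $x=e^{-t}$, $b_k=\mu_k+\frac12$ and $s=-\zeta-\frac12$. The identity $\frac1{s+b}=\frac1{2s}\big(1-\frac{b-s}{b+s}\big)$ gives

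$$\sqrt x\,P_n(x)=\frac{(-1)^n}2\big[u_n(tb_0,\dots,tb_{n-1})-u_{n+1}(tb_0,\dots,tb_n)\big].$$

By Theorem 3, $\sqrt x\,|P_n(x)|\le1=P_n(1)$ on $(0,1]$, for every such choice of exponents.

Similarly, for distinct $b_1,\dots,b_n>0$, the function $p(x)=u_n(b\log(1/x))$ lies in the span of $1,x^{b_1},\dots,x^{b_n}$. It satisfies $\max_{[0,1]}|p|=1$ by Theorem 3, and expanding the integrand at infinity gives $|p'(1)|=2\sum_jb_j$. Newman [11] proved that

$$\sup_p\frac{\|xp'\|_{L^\infty[0,1]}}{\|p\|_{L^\infty[0,1]}}\ge\frac23\sum_jb_j,$$

where the supremum is over the nonzero elements of this span. The constant $2/3$ can therefore be replaced by $2$. The case $n=1$ shows that no larger universal constant is possible.
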